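\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ord}{ord}

\title{Large gaps in dilates of sets of quasi-polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green asked when an $n$-element subset of $\F_p$ must have a dilate that misses $100p/n$ consecutive residues. Rectification gives a positive answer for $n\leq c\log p$, and already the case $n\sim 10\log p$ was left open. We give a positive answer for all large $n\leq e^{(\log p)^{1/6}}$, with $100$ replaced by a function that tends to infinity with $n$. The proof separates a rectifiable part of the set from a part in which typical tuples are dissociated.
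\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
For a nonempty set $A\subseteq\F_p$, let $g(A)$ be the largest number of consecutive residues missed by a dilate $\lambda\cdot A$ with $\lambda\neq0$. Equivalently, $g(A)$ is the length of the longest arithmetic progression disjoint from $A$. The pigeonhole principle gives $g(A)\geq p/|A|-1$. Problem 32 of Green's list of open problems, together with the comments on it, asks whether this can be improved by a large constant factor.

\begin{question}[\cite{Green}]\label{q:main}
Let $p$ be a large prime, and let $A\subseteq\F_p$ have size $n=n(p)$, where $n(p)\to\infty$. For which functions $n(p)$ must we have $g(A)\geq100p/n$?
\end{question}

The case displayed in \cite{Green} is $n=\lfloor\sqrt p\rfloor$. Shakan \cite{Shakan} used the polynomial method to prove that $g(A)\geq 2p/n-O(1)$ for all $n\geq2$. Larger constants were available at the two ends of the range. If $n\sim cp$ with $0<c<1$, then Szemer\'edi's theorem applies to the complement of $A$. If $4^n<p$, then Dirichlet's box principle dilates $A$ into $(-p/4,p/4)$, which leaves a gap of about $p/2$. This rectification argument stops working at a constant multiple of $\log p$, and Green's comments single out $n\sim10\log p$ as a case where the answer is unclear. To our knowledge, Shakan's constant $2$ was the best known there. We settle this case, and every size up to a quasi-polynomial threshold.

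\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds. If $p$ is prime and $A\subseteq\F_p$ has size $n$ with
$$n_0\leq n\leq e^{(\log p)^{1/6}},$$
then
$$g(A)\geq\frac{\log\log\log n}{300}\cdot\frac pn.$$
\end{theorem}

Dirichlet's argument covers sets of bounded size. It follows that for each fixed $C\geq1$ and all large $p$, we have $g(A)\geq Cp/|A|$ whenever $3C\leq|A|\leq e^{(\log p)^{1/6}}$. Our method does not reach $n=\lfloor\sqrt p\rfloor$, and we make no claim about that case.

The strategy comes from the work of Bedert and Kravitz \cite{BK} on Graham's rearrangement conjecture, where rectification also stops at roughly logarithmic size. They pass this barrier by splitting a set into dissociated pieces and a rectifiable remainder. The remainder is handled by moving to the integers, and the dissociated pieces are handled by random choices. We follow this division of labor. We need a different structure theorem, however, because for us the dissociated pieces must be nearly independent of one another and of the rectified part.

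Several other ideas have antecedents. The doubling argument in Theorem \ref{thm:structure} resembles the lower bound of Dvir and Shpilka \cite{DS} for two-query codes. Removing short linear relations by fixing a few coordinates is the idea behind the pinning lemma of \cite{CEGHR}. The last step is Brun's pure sieve, with dependent pairs treated as an error term as in the Chen--Stein method \cite{AGG}. We use no theorem from these papers, and the proof below is self-contained.

\subsection{Proof sketch and organization}
Choose a random dilation $\lambda$ and a random arc of $\R/\Z$ of length $G/n$. If the points $\lambda a/p$ were independent, then the arc would be empty with probability about $e^{-G}$. Additive structure destroys this independence. We therefore take $\lambda$ from a Bohr set, which rectifies the structured part of $A$. Elements that are rational multiples of rectified elements then become confined to rational points of the circle, and they need a treatment of their own.

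The proof has four steps. In Section \ref{sec:structure} we find a Bohr set relative to which almost all of $A$ splits into two parts. The elements of the first part behave like fractions, and most pairs of them have coprime denominators. In the second part, typical tuples are dissociated in a strong sense. Dependence among typical tuples is governed by a sparse graph.

In Section \ref{sec:collapse} we define the random dilation. It collapses the ``crowded'' elements of $A$ onto few points, which a random arc is unlikely to meet. It is important not to collapse them completely. We spread them over the multiples of $1/m$, where $m$ is a random prime slightly smaller than $n$. In Section \ref{sec:pairs} we show that, thanks to this spreading, the arc rarely contains both ends of an edge of the graph. In Section \ref{sec:sieve} we use a sieve to show that the arc misses all of the remaining elements with the expected probability. Section \ref{sec:remarks} lists some further questions.

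\section{Notation and parameters}

Throughout, $A\subseteq\F_p$ has size $n$, and $n$ is sufficiently large. We put $\ell:=\log n$ and assume that $\log p\geq\ell^6$. Implied constants are absolute, and $o(1)$ refers to the limit $n\to\infty$, uniformly in $p$ and $A$.
\begin{itemize}
\item For $\alpha\in\R/\Z$, let $\|\alpha\|$ be the distance from $\alpha$ to $0$. For $x\in\F_p$, put $\|x\|:=\|x/p\|$. Write $e(\alpha):=e^{2\pi i\alpha}$ and $e_p(x):=e(x/p)$.
\item For $T\subseteq\F_p$, let $\langle T\rangle_u$ be the set of sums $\sum_{a\in T}m_aa$ with integer coefficients $|m_a|\leq u$. Such a combination is \emph{nontrivial} if some $m_a$ is nonzero.
\end{itemize}

The following parameters are fixed for the whole paper.
\begin{itemize}
\item The depth of the sieve is $k:=\lfloor(\log\ell)^{1/2}\rfloor$. Note that $(2k)^k=\ell^{o(1)}$.
\item The radius of the arc is $\eta:=G/n$, where $G:=(\log k)/100$.
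\item The frequency cutoff is $H:=n^{3k}$.
\item The denominator scales are $V_0:=\lceil e^{k^3\ell^2}\rceil$ and $V_{j+1}:=V_j^{2k}$. We put $X:=V_k$ and $Z:=X^{7k}$. The logarithms of $V_0$, $X$ and $Z$ are all $\ell^{2+o(1)}$.
\item The radius of our Bohr sets is $\rho:=1/\lceil e^{\ell^{9/2}}\rceil$.
\end{itemize}

\section{Structure theorem}\label{sec:structure}

For $\Gamma\subseteq\F_p$, define
$$B(\Gamma):=\{\nu\in\F_p:\|\nu\gamma\|\leq\rho\text{ for all }\gamma\in\Gamma\},\qquad \|y\|_\Gamma:=\max_{\nu\in B(\Gamma)}\|\nu y\|.$$
Thus $\|y\|_\Gamma$ is small when every dilation in $B(\Gamma)$ moves $y$ close to $0$. Cutting the circle into $1/\rho$ equal arcs and applying the box principle gives
\begin{equation}\label{eq:bohr}
|B(\Gamma)|\geq\rho^{|\Gamma|}p.
\end{equation}
The function $\|\cdot\|_\Gamma$ is symmetric and subadditive. We have $\|y\|_{\Gamma\cup T}\leq\|y\|_\Gamma$ for all $y$, and $\|y\|_{\Gamma\cup T}\leq\rho$ for $y\in T$. For an integer $1\leq q<p$ we have $B(q^{-1}\cdot\Gamma)=q\cdot B(\Gamma)$, so
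\begin{equation}\label{eq:multiplier}
\|y\|_{q^{-1}\cdot\Gamma}=\|qy\|_\Gamma\leq q\|y\|_\Gamma.
\end{equation}

For $\tau>0$, the \emph{order} $\ord_{\Gamma,\tau}(y)$ is the least positive integer $v$ with $\|vy\|_\Gamma\leq\tau$. We omit $\Gamma$ from this notation when it is understood. Orders behave as they do in a group.

\begin{lemma}\label{lem:order}
Let $\tau\leq\rho^{1/2}$, and suppose that $v:=\ord_\tau(y)\leq X$. If $u$ is an integer with $|u|\leq X$ and $\|uy\|_\Gamma\leq\rho^{1/2}$, then $v\mid u$.
\end{lemma}

\begin{proof}
Write $w:=\gcd(u,v)$ as a combination of $u$ and $v$ with coefficients at most $X$ in absolute value. Then $\|wy\|_\Gamma\leq2X\rho^{1/2}\leq1/(2X)$. Hence $\|\nu vy\|=(v/w)\|\nu wy\|$ for every $\nu\in B(\Gamma)$, and so $\|wy\|_\Gamma\leq\tau$. The minimality of $v$ forces $w=v$.
\end{proof}

We say that $T$ is \emph{$(u,\tau)$-dissociated} if every nontrivial combination $y\in\langle T\rangle_u$ has $\|y\|_\Gamma>\tau$. The pair $(1,0)$ gives the usual notion of a dissociated set, provided that $B(\Gamma)\neq\{0\}$. In the next theorem, $F$ is the set of fractions. Condition (v) allows us to build dissociated subsets of $D$ one element at a time, discarding few candidates at each step.

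\begin{theorem}\label{thm:structure}
There are a set $\Gamma\subseteq\F_p$, a number $\theta\geq\rho$, a scale $V\in\{V_0,\ldots,V_{k-1}\}$, disjoint sets $F,D\subseteq A$, a linear ordering of $D$, and a graph $\cG$ on $F\cup D$ with the following properties.
\begin{enumerate}[(i)]
\item We have $|B(\Gamma)|\geq pe^{-\ell^6/2}$, $Z\theta\leq\rho^{1/2}$, and $|A\setminus(F\cup D)|\leq2n/k$.
\item The graph $\cG$ has maximum degree at most $n/k$ and has no edges between $F$ and $D$.
\item Every $a\in F$ has $v_a:=\ord_\theta(a)\leq V$. Distinct $a,b\in F$ are adjacent exactly when $\gcd(v_a,v_b)>1$.
\item Every $a\in D$ has $\ord_{Z\theta}(a)>V^{2k}$. If $a,b\in D$ are adjacent, then $\|ua+vb\|_\Gamma\leq V\theta$ for some integers with $1\leq|u|,|v|\leq V/(2H)$.
\item For every $T\subseteq D$ with $|T|\leq k$, all but at most $2n/k$ elements $a\in D$ are \emph{$T$-regular}, meaning that both of the following hold:
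\begin{itemize}
\item[(R1)] $\|va+y\|_\Gamma>Z\theta/2$ whenever $1\leq|v|\leq V^{2k}$ and $y\in\langle T\rangle_{V^{2k}}$;
\item[(R2)] if $b\in D$ comes after $a$, and $\|m_aa+m_bb+y\|_\Gamma\leq X^{6k}\theta$ for some $1\leq|m_a|,|m_b|\leq H$ and $y\in\langle T\rangle_H$, then $a$ and $b$ are adjacent.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
We repeatedly modify a triple $(\Gamma,\theta,h)$, starting from $(\emptyset,\rho,1)$. Given the triple, the \emph{ball} around $a\in A$ is
$$N(a):=\{c\in A:\|ua+vc\|_\Gamma\leq\theta\text{ for some integers }1\leq|u|,|v|\leq h\}.$$
It contains $a$. The \emph{level} of $a$ is the number of $j\in\{0,\ldots,k\}$ with $\ord_{\Gamma,\theta}(a)\leq V_j$. We make the following moves for as long as one of them is available.
\begin{enumerate}
\item Pass to $(\Gamma\cup T,Z\theta,Hh)$, where $T\subseteq A$ and $|T|\leq k$, if this at least doubles $|N(a)|$ for more than $n/k$ elements $a$.
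\item Pass to $(\Gamma\cup T,Z\theta,h)$, where $T\subseteq A$ and $|T|\leq k$, if this raises the level of more than $n/k$ elements.
\item Pass to $(q^{-1}\cdot\Gamma,q\theta,h)$, where $1\leq q\leq X$, if more than $n/k$ elements have an order $\ord_{\Gamma,\theta}(a)$ that is at most $X$ and is not coprime to $q$.
\end{enumerate}

Each move preserves all inequalities of the form $\|y\|_\Gamma\leq\theta$; for the third move, this is \eqref{eq:multiplier}. So balls never shrink and orders never increase. The sum $\sum_a\log_2|N(a)|$ shows that the first move is made at most $k\log_2n$ times. The sum of the levels shows that the second is made at most $k(k+1)$ times. In the third move, if $a$ has order $v$ and $w=\gcd(q,v)$, then
$$\|(v/w)a\|_{q^{-1}\cdot\Gamma}=\|(q/w)va\|_\Gamma\leq q\theta,$$
so the new order is at most $v/w$. The sum $\sum_a\log_2\min(\ord_{\Gamma,\theta}(a),X)$ therefore shows that this move is made at most $k\log_2X$ times.

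The process thus terminates, with
$$|\Gamma|\leq2k^2\ell,\qquad h\leq H^{2k\ell},\qquad\theta\leq\rho Z^{2k\ell}X^{k\log_2X}=\rho\exp(\ell^{4+o(1)}).$$
These bounds and \eqref{eq:bohr} give the first two assertions in (i). They also give $2Hh^2\leq V_0$. From now on, balls, orders and levels refer to the final triple.

Choose $0\leq j<k$ such that at most $n/k$ elements have order in $(V_j,V_{j+1}]$. Put $V:=V_j$ and
$$F:=\{a\in A:\ord_\theta(a)\leq V\},\qquad D:=\{a\in A:\ord_{Z\theta}(a)>V^{2k}\}.$$
The second move is unavailable with $T=\emptyset$, so at most $n/k$ elements satisfy $\ord_{Z\theta}(a)\leq V^{2k}<\ord_\theta(a)$. This completes the proof of (i).

Define $\cG$ on $F$ as in (iii). The third move is unavailable with $q=v_a$, so each $a\in F$ has degree at most $n/k$. Join distinct $a,b\in D$ if
$$\|ua+vb\|_\Gamma\leq2h\theta\quad\text{for some integers }1\leq|u|,|v|\leq h^2.$$
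Then (iv) holds. Every neighbor $b$ of $a\in D$ satisfies $\|vb\|_{\Gamma\cup\{a\}}\leq2h\theta+h^2\rho\leq Z\theta$ for some $1\leq v\leq V_0$. So the second move with $T=\{a\}$ would raise the level of $b$, and $a$ has degree at most $n/k$. This proves (ii).

Finally, order $D$ so that $|N(a)|$ is nondecreasing, and fix $T$ as in (v). Let $N'(a)$ be the ball defined by $(\Gamma\cup T,Z\theta,Hh)$. The first two moves are unavailable, so all but $2n/k$ elements $a\in D$ satisfy
$$\ord_{\Gamma\cup T,Z\theta}(a)>V^{2k}\qquad\text{and}\qquad|N'(a)|<2|N(a)|.$$
The first inequality implies (R1), since $\|y\|_{\Gamma\cup T}\leq kV^{2k}\rho\leq Z\theta/2$ for $y\in\langle T\rangle_{V^{2k}}$.

Now let $b$ be as in (R2), so that $\|m_aa+m_bb\|_{\Gamma\cup T}\leq2X^{6k}\theta$. If $c\in N(b)$, say $\|ub+vc\|_\Gamma\leq\theta$, then
$$\|um_aa-vm_bc\|_{\Gamma\cup T}\leq2hX^{6k}\theta+H\theta\leq Z\theta.$$
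Thus $N'(a)$ contains $N(b)$ as well as $N(a)$. Since $|N(b)|\geq|N(a)|>|N'(a)|/2$, the balls $N(a)$ and $N(b)$ have a common element. Eliminating that element from the two defining relations shows that $a$ and $b$ are adjacent.
\end{proof}

We fix the output of Theorem \ref{thm:structure} for the rest of the paper.

\section{Collapsing the crowded elements}\label{sec:collapse}

For $0\leq i\leq k$, put $\theta_i:=X^{6i}\theta$ and $W_i:=\ell^{10\cdot5^i}$. Then $\theta_i\leq\rho^{1/2}$ and $W_i=n^{o(1)}$. The set of \emph{crowded} elements at scale $i$ is
$$E_i:=\bigl\{a\in A:\ord_{\theta_i}(a-b)\leq W_i\text{ for at least }n/W_i\text{ elements }b\in A\bigr\}.$$
These sets increase with $i$, so we can fix $0\leq i<k$ with $|E_{i+1}\setminus E_i|\leq n/k$. Put
$$E:=E_i,\qquad S:=(F\cup D)\setminus E_{i+1},\qquad\sigma:=X^5\theta_i=\theta_{i+1}/X.$$
Then
\begin{equation}\label{eq:leftover}
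|A\setminus(E\cup S)|\leq3n/k.
\end{equation}

Our dilation will be a sum $\lambda=\zeta+\xi$ of two independent random elements of $\F_p$. The first is provided by the following lemma. Let $\cY$ be the union of the sets $\langle T\rangle_H$ over all $T\subseteq A$ with $|T|\leq k+1$, and note that $|\cY|\leq X$.

\begin{lemma}\label{lem:zeta}
There is a random element $\zeta\in\F_p$ such that, with $\phi(y):=\EE e_p(\zeta y)$, the following hold.
\begin{enumerate}[(i)]
\item If $\|y\|_\Gamma\leq X\theta_i$, then $\|\zeta y\|\leq1/X$ for every value of $\zeta$.
\item If $y\in\cY$ and $\|y\|_\Gamma>\sigma$, then $|\phi(y)|\leq1/X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y\in\cY$, choose $\nu_y\in B(\Gamma)$ with $\|\nu_yy\|=\|y\|_\Gamma$. Put $K:=\lceil X/\sigma\rceil$ and $\zeta:=\sum_{y\in\cY}\kappa_y\nu_y$, where the $\kappa_y$ are independent and uniform on $\{1,\ldots,K\}$. For any $y\in\F_p$ we have $\|\zeta y\|\leq XK\|y\|_\Gamma$, which gives (i). For (ii), summing a geometric series gives $|\phi(y)|\leq|\EE e_p(\kappa_y\nu_yy)|\leq1/(2K\|y\|_\Gamma)$.
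\end{proof}

To define $\xi$, put $M:=n/W_i^4=n^{1-o(1)}$. Choose a uniformly random prime $m\in[M,2M]$, then a uniformly random $z\in\{1,\ldots,m\}$, and independently a uniformly random $\nu\in B(\Gamma)$. Set
$$\xi:=z\nu m^{-1}\in\F_p,\qquad\psi(y):=\EE e_p(\xi y).$$
Once $\zeta$, $m$ and $\nu\neq0$ are given, at most one value of $z$ makes $\lambda=0$. Since $|B(\Gamma)|\geq\sqrt p$, we obtain
\begin{equation}\label{eq:nonzero}
\PP(\lambda=0)\leq1/M+p^{-1/2}=o(1/k).
\end{equation}

Let $t\in\R/\Z$ be uniformly random and independent of everything else. Our arc has center $t$ and radius $\eta$. The prime $m$ is small enough that the arc usually avoids $E$.

\begin{lemma}\label{lem:crowded}
The probability that $\|\lambda a/p-t\|\leq\eta$ for some $a\in E$ is $o(1/k)$.
\end{lemma}

\begin{proof}
There is a set $Q\subseteq A$ of size at most $3W_i\ell$ such that each $a\in E$ has $\ord_{\theta_i}(a-b)\leq W_i$ for some $b\in Q$. Indeed, $\lceil2W_i\ell\rceil$ random elements of $A$ fail for a given $a$ with probability at most $n^{-2}$.

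Take such $a$ and $b$, and put $v:=\ord_{\theta_i}(a-b)$. Since $m\lambda=m\zeta+z\nu$, Lemma \ref{lem:zeta}(i) gives
$$\|mv\lambda(a-b)\|\leq1/X+m\theta_i\leq2/X\leq\eta.$$
So $\lambda a/p$ is within $\eta$ of a point of $\lambda b/p+\frac1{mv}\Z$. For fixed $\lambda$ and $m$, as $b\in Q$ and $v\leq W_i$ vary, the number of such points of $\R/\Z$ is at most $3W_i\ell\cdot2MW_i^2=6\ell n/W_i$. The probability that $t$ is within $2\eta$ of one of them is at most $24G\ell/W_i=o(1/k)$.
\end{proof}

On the other hand, $m$ is large enough to separate most pairs of points that $\zeta$ would bring together.

\begin{lemma}\label{lem:xi}
If $y\neq0$ and $\|y\|_\Gamma\leq\rho^{1/2}$, then $|\psi(y)|\ll\ell^7/M$.
\end{lemma}

\begin{proof}
Let $r$ be the integer of least absolute value representing $\nu y$, so that $|r|\leq\rho^{1/2}p$. Choose $j\in\Z$ with $m\mid r+jp$. Then $\nu ym^{-1}$ is represented by $(r+jp)/m$, and hence $e_p(\xi y)=e(zj/m)+O(\rho^{1/2})$. As $m\mid j$ if and only if $m\mid r$, averaging over $z$ gives
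$$|\psi(y)|\leq\PP(m\mid r)+O(\rho^{1/2}).$$

For $r\neq0$, let $\omega(r)$ be the number of primes in $[M,2M]$ dividing $r$. The reciprocals of the primes in this interval sum to at most $1/2$. So at most $2^{-s}p$ nonzero integers $r\in(-p/2,p/2)$ have $\omega(r)\geq s$. The map $\nu\mapsto r$ is injective, and therefore
$$\PP(r\neq0\text{ and }\omega(r)\geq s)\leq\min(1,2^{-s}e^{\ell^6/2}).$$
Summing over $s$ gives $\EE[\omega(r)1_{r\neq0}]\ll\ell^6$. There are $\gg M/\ell$ choices for $m$, and $\PP(r=0)\leq p^{-1/2}$, so $\PP(m\mid r)\ll\ell^7/M$.
\end{proof}

\section{Bounding pair correlations}\label{sec:pairs}

Let $f:\R/\Z\to[0,1]$ be the trapezoid function that equals $1$ for $\|\alpha\|\leq\eta$, vanishes for $\|\alpha\|\geq2\eta$, and is linear in between. It is twice a triangle function of height $1$ minus another triangle function of height $1$, so
$$\widehat f(0)=3\eta,\qquad\sum_u|\widehat f(u)|\leq3,\qquad|\widehat f(u)|\ll\min\bigl(\eta,1/(\eta u^2)\bigr).$$
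It follows that, for every positive integer $v$,
\begin{equation}\label{eq:fourier}
\sum_{|u|>H}|\widehat f(u)|\ll\frac nH\qquad\text{and}\qquad\sum_{u\neq0,\ v\mid u}|\widehat f(u)|^2\ll\frac\eta v.
\end{equation}

Given $\zeta$, $\xi$ and $t$, let $\cH_a$ for $a\in S$ be independent events with probabilities $f(\lambda a/p-t)$. In particular, $\cH_a$ occurs whenever $\lambda a/p$ lies in our arc. Put $\cH_T:=\bigcap_{a\in T}\cH_a$. We write $\PP_*$ for probability conditional on $\xi$ and $t$, and we define
$$\pi_a:=\PP_*(\cH_a),\qquad\Lambda:=\sum_{a\in S}\pi_a,\qquad\Delta:=\sum_{ab}\bigl(\PP_*(\cH_a\cap\cH_b)+\pi_a\pi_b\bigr)+\sum_{a\in S}\pi_a^2,$$
where $ab$ runs over the edges of $\cG$ with both ends in $S$. These quantities are functions of $\xi$ and $t$. Averaging over $t$ shows that $\EE\Lambda\leq3G$.

\begin{proposition}\label{prop:pairs}
We have $\EE\Delta\ll G^2/k$.
\end{proposition}

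\begin{proof}
Let $a,b\in S$ be distinct, and put $y:=a-b$. Averaging over $t$ and $\xi$ gives
\begin{align*}
\EE\,\PP_*(\cH_a\cap\cH_b)&=\sum_u|\widehat f(u)|^2\phi(uy)\psi(uy),\\
\EE\,\pi_a\pi_b&=\sum_u|\widehat f(u)|^2\phi(ua)\phi(-ub)\psi(uy).
\end{align*}
In each sum, the term $u=0$ equals $9\eta^2$. The terms with $|u|>H$ contribute $O(n^{-2k})$ by \eqref{eq:fourier}. So do the terms with $|u|\leq H$ and $\|uy\|_\Gamma>2\sigma$, by Lemma \ref{lem:zeta}(ii); for the second sum, note that one of $\|ua\|_\Gamma$ and $\|ub\|_\Gamma$ must exceed $\sigma$.

Every remaining $u$ has $\|uy\|_\Gamma\leq\theta_{i+1}$, so it is divisible by $\ord_{\theta_{i+1}}(y)$ by Lemma \ref{lem:order}. Also $uy\neq0$, so Lemma \ref{lem:xi} applies. By \eqref{eq:fourier}, both sums are therefore at most
$$9\eta^2+O\left(\frac{\ell^7}M\cdot\frac\eta{\ord_{\theta_{i+1}}(a-b)}+n^{-2k}\right).$$
Since $a\notin E_{i+1}$, we have $\sum_{b\in A}1/\ord_{\theta_{i+1}}(a-b)\leq2n/W_{i+1}$. The graph $\cG$ has at most $n^2/k$ edges, so their total contribution to $\EE\Delta$ is
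$$\ll\frac{G^2}k+\frac{\ell^7\eta n^2}{MW_{i+1}}+n^{2-2k}=\frac{G^2}k+\frac{G\ell^7}{W_i}+n^{2-2k}\ll\frac{G^2}k.$$

For the diagonal terms, the same argument without the factor $\psi$ gives
$$\EE\,\pi_a^2=\sum_u|\widehat f(u)|^2|\phi(ua)|^2\ll\eta^2+\frac\eta{\ord_\sigma(a)}+n^{-2k}.$$
Suppose that $a$ and $b$ have orders $v=\ord_\sigma(a)$ and $v'=\ord_\sigma(b)$, both at most $W_{i+1}^{1/2}$. Then $\|vv'(a-b)\|_\Gamma\leq\theta_{i+1}$, so $\ord_{\theta_{i+1}}(a-b)\leq W_{i+1}$. As $S$ is disjoint from $E_{i+1}$, fewer than $n/W_{i+1}$ elements of $S$ can have such small order. Hence $\sum_{a\in S}1/\ord_\sigma(a)\leq2n/W_{i+1}^{1/2}$, and the diagonal terms contribute $o(1/k)$.
\end{proof}

\section{Sieving the remaining elements}\label{sec:sieve}

Until the final paragraphs of this section, $\xi$ and $t$ are fixed. We begin with a criterion for approximate independence.

\begin{lemma}\label{lem:separate}
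Let $T_1,T_2\subseteq S$ be disjoint, with $|T_1|+|T_2|\leq k+1$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\|y_1+y_2\|_\Gamma>\sigma$ for every nontrivial combination $y_1\in\langle T_1\rangle_H$ and every $y_2\in\langle T_2\rangle_H$;
\item $T_1,T_2\subseteq F$, and there are no edges between $T_1$ and $T_2$.
\end{enumerate}
Then $\PP_*(\cH_{T_1\cup T_2})=\PP_*(\cH_{T_1})\PP_*(\cH_{T_2})+O(n^{-2k})$.
\end{lemma}

\begin{proof}
Expanding $f$ in a Fourier series gives
$$\PP_*(\cH_T)=\sum_{(u_a)\in\Z^T}\phi\Bigl(\sum_{a\in T}u_aa\Bigr)\prod_{a\in T}\widehat f(u_a)\,e\bigl(u_a(\xi a/p-t)\bigr).$$
For $|T|\leq k+1$, restricting to $|u_a|\leq H$ costs $O(k3^kn/H)=O(n^{-2k})$. Since $3^k/X\leq n^{-2k}$, it suffices to prove that
\begin{equation}\label{eq:factor}
\phi(y_1+y_2)=\phi(y_1)\phi(y_2)+O(1/X)\qquad\text{for all }y_1\in\langle T_1\rangle_H,\ y_2\in\langle T_2\rangle_H.
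\end{equation}
In case (a), either $y_1=0$, or both $\phi(y_1)$ and $\phi(y_1+y_2)$ are $O(1/X)$ by Lemma \ref{lem:zeta}(ii). This gives \eqref{eq:factor}.

In case (b), the integers $w_s:=\prod_{a\in T_s}v_a\leq V^{k+1}$ for $s=1,2$ are coprime, and
\begin{equation}\label{eq:clear}
\|w_sy_s\|_\Gamma\leq(k+1)HV^{k+1}\theta\leq X\theta.
\end{equation}
By Lemma \ref{lem:order}, $v:=\ord_{X\theta}(y_1)$ divides $w_1$. If $v=1$, then \eqref{eq:factor} follows from Lemma \ref{lem:zeta}(i). Otherwise $v$ divides neither $1$ nor $w_2$, so Lemma \ref{lem:order} shows that $\|y_1\|_\Gamma$ and $\|w_2y_1\|_\Gamma$ both exceed $\rho^{1/2}\geq Z\theta$. Then $\|y_1+y_2\|_\Gamma\geq(Z-X)\theta/w_2>\sigma$. Again $\phi(y_1)$ and $\phi(y_1+y_2)$ are both $O(1/X)$.
\end{proof}

Order $S$ by listing first $S\cap D$, in the ordering from Theorem \ref{thm:structure}, and then $S\cap F$ in any order.

\begin{definition}
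A set $T=\{a_1<\cdots<a_j\}\subseteq S$ with $0\leq j\leq k$ is \emph{admissible} if it spans no edge of $\cG$ and each $a_r\in T\cap D$ is $\{a_1,\ldots,a_{r-1}\}$-regular. For admissible $T$, let $U_T$ consist of the elements of $S$ that come after all elements of $T$ and are adjacent to none of them. Put $\pi_T:=\prod_{a\in T}\pi_a$.
\end{definition}

If $T$ is admissible, $|T|<k$ and $a\in U_T$, then $T\cup\{a\}$ is admissible unless $T\cup\{a\}\subseteq D$ and $a$ is not $T$-regular. There are at most $2n/k$ such exceptions for each $T$.

\begin{lemma}\label{lem:admissible}
Let $T$ be admissible. The following hold with errors $O(kn^{-2k})$.
\begin{enumerate}[(i)]
\item $\PP_*(\cH_T)=\pi_T$.
\item If $|T|<k$ and $a\in U_T\cap D$, then $\PP_*(\cH_T\cap\cH_a)=\pi_T\pi_a$ and $\pi_a=3\eta$.
\item If $a,b\in U_T$ are adjacent and $T\cup\{a\}$ is admissible, then $\PP_*(\cH_T\cap\cH_a\cap\cH_b)=\pi_T\PP_*(\cH_a\cap\cH_b)$.
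\end{enumerate}
\end{lemma}

\begin{proof}
Applying (R1) to the last element with a nonzero coefficient shows that $T\cap D$ is $(V^{2k},Z\theta/2)$-dissociated.

We claim that condition (a) of Lemma \ref{lem:separate} holds for $T_1=T\cap D$ and any $T_2\subseteq F$ with $|T_2|\leq k+1$. Indeed, put $w:=\prod_{a\in T_2}v_a$. Then $\|wy_2\|_\Gamma\leq X\theta$ as in \eqref{eq:clear}. The nontrivial combination $wy_1$ has coefficients at most $HV^{k+1}\leq V^{2k}$. Hence $\|y_1+y_2\|_\Gamma\geq(Z/2-X)\theta/w>\sigma$, as claimed.

For (i), use the claim to separate $T\cap D$ from $T\cap F$. Then remove elements one at a time, using (a) within $T\cap D$ and (b) within $T\cap F$. The same argument proves (iii) when $a,b\in F$, since there are no edges between $\{a,b\}$ and $T$.

Next, consider (iii) when $a,b\in D$, so that $T\subseteq D$. Take $u,v$ as in Theorem \ref{thm:structure}(iv). Let $y_1\in\langle T\rangle_H$ be nontrivial, and let $y_2=m_aa+m_bb$ with $|m_a|,|m_b|\leq H$. Then
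$$v(y_1+y_2)-m_b(ua+vb)=vy_1+(vm_a-um_b)a.$$
The right-hand side is a nontrivial combination of the admissible set $T\cup\{a\}$ with coefficients at most $V$. Hence $\|y_1+y_2\|_\Gamma\geq(Z/2-HV)\theta/V>\sigma$. So (a) holds for $T_1=T$ and $T_2=\{a,b\}$, and (iii) follows.

For (ii), we show by induction on $|T|$ that $T\cup\{a\}$ is $(H,\sigma)$-dissociated for every $a\in U_T\cap D$. For $T=\emptyset$, this follows from Theorem \ref{thm:structure}(iv). Otherwise write $T=T'\cup\{c\}$, where $c$ is the last element of $T$. Suppose that some nontrivial combination $y\in\langle T\cup\{a\}\rangle_H$ has $\|y\|_\Gamma\leq\sigma$. The coefficient of $a$ is nonzero because $T$ is dissociated. The coefficient of $c$ is nonzero by induction, since $a\in U_{T'}$. But $c$ is $T'$-regular and $\sigma\leq X^{6k}\theta$, so (R2) makes $a$ adjacent to $c$. This contradicts $a\in U_T$.

Now Lemma \ref{lem:separate}(a) gives the first part of (ii). The second part follows from the Fourier expansion of $\pi_a$ and Lemma \ref{lem:zeta}(ii), since $\{a\}$ is $(H,\sigma)$-dissociated.
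\end{proof}

\begin{proposition}\label{prop:sieve}
For every $\xi$ and $t$, we have
$$\PP_*(\text{no }\cH_a\text{ occurs})\geq e^{-\Lambda}-\frac{2\Lambda^k}{k!}-O\bigl(e^\Lambda(\Delta+G/k)\bigr).$$
\end{proposition}

\begin{proof}
For admissible $T$, let $P(T)$ be the $\PP_*$-probability that $\cH_T$ occurs and that no $\cH_b$ with $b\in U_T$ occurs. We want to estimate $P(\emptyset)$. If $|T|<k$, then considering the last $a\in U_T$ for which $\cH_a$ occurs gives
$$P(T)=\PP_*(\cH_T)-\sum_{a\in U_T}\PP_*\bigl(\cH_T\cap\cH_a\text{ occurs, and no }\cH_b\text{ with }a<b\in U_T\text{ occurs}\bigr).$$
If $T\cup\{a\}$ is admissible, then the summand differs from $P(T\cup\{a\})$ by at most $\sum_b\PP_*(\cH_T\cap\cH_a\cap\cH_b)$, where $b$ runs over the neighbors of $a$ in $U_T$ that come after $a$. If $T\cup\{a\}$ is not admissible, then we bound the summand by $\PP_*(\cH_T\cap\cH_a)$.

Iterate this, starting from $T=\emptyset$, and use $0\leq P(T)\leq\PP_*(\cH_T)$ when $|T|=k$. The resulting expression has $O(n^{k+1})$ terms, and Lemma \ref{lem:admissible} evaluates each of them. Since $\sum_T\pi_T\leq e^\Lambda$ and $\sum_{|T|=k}\pi_T\leq\Lambda^k/k!$, we find that
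\begin{equation}\label{eq:brun}
\Biggl|P(\emptyset)-\sum_{\substack{T\text{ admissible}\\|T|<k}}(-1)^{|T|}\pi_T\Biggr|\leq\frac{\Lambda^k}{k!}+e^\Lambda\Bigl(\frac{2n}k\cdot4\eta+\Delta\Bigr)+O(kn^{1-k}).
\end{equation}

The same computation applies, with the same admissible sets, to a family of independent events of probabilities $\pi_a$. The pair probabilities are then $\pi_a\pi_b$, and these are also counted in $\Delta$. So \eqref{eq:brun} remains true with $\prod_{a\in S}(1-\pi_a)$ in place of $P(\emptyset)$. To finish, compare the two estimates and use
$$\prod_{a\in S}(1-\pi_a)\geq e^{-\Lambda}-\sum_{a\in S}\pi_a^2\geq e^{-\Lambda}-\Delta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:pairs} and Markov's inequality, with probability at least $1/2$ the pair $(\xi,t)$ satisfies both $\Lambda\leq12G$ and $\Delta\ll G^2/k$. For such a pair we have $e^\Lambda\leq k^{1/8}$, so Proposition \ref{prop:sieve} gives
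$$\PP_*(\text{no }\cH_a\text{ occurs})\geq k^{-1/8}-\frac{2(\log k)^k}{k!}-O\bigl(k^{-7/8}\log^2k\bigr)\geq\tfrac12k^{-1/8}.$$
Hence, with probability at least $k^{-1/8}/4$, the arc $\{\alpha:\|\alpha-t\|\leq\eta\}$ contains no point $\lambda a/p$ with $a\in S$.

By Lemma \ref{lem:crowded}, the arc contains such a point with $a\in E$ with probability $o(1/k)$. By \eqref{eq:leftover}, it contains one with $a\notin E\cup S$ with probability at most $2\eta\cdot3n/k=6G/k$. By \eqref{eq:nonzero}, we have $\lambda=0$ with probability $o(1/k)$. These three probabilities sum to less than $k^{-1/8}/4$.

So there are $\lambda\neq0$ and $t$ for which the arc contains no point of $(\lambda\cdot A)/p$. It follows that
$$g(A)\geq\lfloor2\eta p\rfloor\geq\frac{\log k}{100}\cdot\frac pn\geq\frac{\log\log\log n}{300}\cdot\frac pn.\qedhere$$
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

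Two comments on the bounds may be useful.
\begin{itemize}
\item The upper bound on $n$ serves to make the Bohr set in Theorem \ref{thm:structure} large. That set has about $\log n$ frequencies, and the precision required of each has logarithm about $(\log n)^4$. We have not optimized the exponent $1/6$.
\item One of the three logarithms in Theorem \ref{thm:main} arises because the sieve needs errors that are exponentially small in $G$. The other two come from pigeonholing among the $k$ scales $V_j$ and the $k$ scales $W_i$, whose logarithms grow geometrically.
\end{itemize}

The following questions remain open as far as we know.
\begin{itemize}
\item Does Question \ref{q:main} have a positive answer for all large $n\leq p^c$, for some $c>0$? Our doubling argument may use $\log n$ frequencies, so reaching this range, and then $n=\lfloor\sqrt p\rfloor$, seems to require another way of finding structure.
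\item How large must the gap be? A union bound over all progressions shows that a random $n$-element set has $g(A)\ll p\log p/n$ with high probability. In particular, it would be interesting to know whether every set of size at most $10\log p$ has $g(A)\gg p$.
\end{itemize}

\end{document}
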